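# The hyperoctahedral homology of group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every group with involution and every commutative ground ring, we identify the hyperoctahedral homology of the group algebra with the homology of an explicit infinite loop space. For the involution $g\mapsto g^{-1}$ this space is $\Omega^\infty(\mathbb{RP}^\infty_{-1}\wedge BG)$, and we compute its homology over every field. In characteristic 2 the homology groups depend only on the mod 2 Betti numbers of $G$. When these are finite we also determine the ring structure. The results correct Graves's theorem for groups of odd order and extend the characteristic zero calculation of Berest, Ramadoss and Wood to all characteristics.

## 1. Introduction

Let $k$ be a commutative ring and $A$ a $k$-algebra with an involution, that is, an anti-automorphism whose square is the identity. Fiedorowicz's hyperoctahedral homology [F, Gr] is
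$$HO_*(A)=\operatorname{Tor}^{\Delta H}_*(k,\mathsf H_A),\qquad \mathsf H_A[n]=A^{\otimes(n+1)}.$$
It is a graded commutative algebra under the product induced by disjoint union [Gr2]. We write $Q=\Omega^\infty\Sigma^\infty$, and $\sigma$ for the sign representation of $C_2$.

### Previous results

Following Fiedorowicz, Graves [Gr, Theorem 7.20] describes $HO_*$ of a monoid algebra by a two-sided bar construction. His main theorem [Gr, Theorem 8.8] asserts that, for $G$ of odd order with the involution $g\mapsto g^{-1}$,
$$HO_*(k[G])\cong H_*\big((\Omega^\sigma Q_{C_2}B^rG)^{C_2};k\big).\tag{1}$$
Here $B^rG$ is $BG$ with the involution that reverses simplices and inverts their labels [Gr, Definition 8.5]. We read $Q_{C_2}$ as the usual equivariant stabilization, as the use of tom Dieck's splitting in [Gr] requires.

The best previous calculation that I know is due to Berest, Ramadoss and Wood [BRW]. For every group $G$ with the involution $g\mapsto g^{-1}$, and every field $k$ **of characteristic zero**, they prove that $HO_*(k[G])=k[H_1(G;\mathbb F_2)]$, concentrated in degree zero.

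The symmetric homology of $k[G]$ is $H_*(\Omega QBG;k)$ [F, Au]. The introductions of [AMP] and [BRW] state hyperoctahedral analogues using $C_2$-homotopy orbits of the spectrum $\Sigma^\infty_+\Omega QBG$ and of the pointed space $\Omega QBG$, respectively. Taken literally, these do not compute $HO_*$. For $G=C_3$, the set $\pi_0\Omega QBG$ has three elements, hence at least two orbits, whereas $HO_0(k[C_3])=k$. We show that the orbits must be formed in infinite loop spaces.

### New results

Let $G$ be a group with an involution $g\mapsto\bar g$. Let $C_2$ act on the pointed space $BG$ through the automorphism $g\mapsto\bar g^{-1}$.

**Theorem A.** *For every group with involution $G$ and every commutative ring $k$, there is a natural isomorphism of graded algebras*
$$HO_*(k[G])\cong H_*\big(\Omega^\infty((S^{-\sigma}\wedge BG)_{hC_2});k\big).$$

In the remaining statements the involution is $g\mapsto g^{-1}$, so the action on $BG$ is trivial. Put
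$$\mathbf P=(S^{-\sigma})_{hC_2}=\mathbb{RP}^\infty_{-1},\qquad W(X)=\Omega^\infty(\mathbf P\wedge X).$$
Theorem A then reads $HO_*(k[G])\cong H_*(W(BG);k)$.

**Corollary B.** *Let $G$ be any group.*

1. *If $2$ is invertible in $k$, then $HO_*(k[G])=k[H_1(G;\mathbb F_2)]$, concentrated in degree zero.*
2. *A homomorphism that is an isomorphism on mod 2 homology induces an isomorphism on $HO_*(k[-])$ for every $k$. In particular, $HO_*(k[G])=k$ if $G$ has odd order.*
3. *There is a fibre sequence*
$$W(BG)\to(\Omega^\sigma Q_{C_2}B^rG)^{C_2}\to Q\big((B^rG)^{C_2}\big).$$
*If $G$ has odd order, the middle space is equivalent to $QBG$.*

Thus (1) is false as stated. For $G=C_3$ and $k=\mathbb Z$, its two sides in degree one are $0$ and $\mathbb Z/3$. It becomes true, for all groups, when the fixed point space is replaced by the fibre in part 3.

Our main calculation settles the remaining characteristic. For $n\ge1$ define
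$$q_n(t)=\prod_{s\ge0}\ \prod_{1\le i_1\le\dots\le i_s}\big(1-t^{\,2^sn+i_1+2i_2+\dots+2^{s-1}i_s}\big)^{-1},$$
$$c_n(t)=\frac{1+t^n}{1+t^{2n-1}}\prod_{j>n}q_j(t),\qquad w_n(t)=(1+t^{n-1})\,c_n(t).$$
The factor of $q_n$ with $s=0$ is $(1-t^n)^{-1}$.

**Theorem C.** *Let $G$ be any group and let $b_n=\dim H_n(G;\mathbb F_2)$.*

1. *As graded vector spaces,*
$$HO_*(\mathbb F_2[G])\cong\bigotimes_{n\ge1}H_*(W(S^n);\mathbb F_2)^{\otimes b_n},$$
*and $H_*(W(S^n);\mathbb F_2)$ has Poincaré series $w_n$. Infinite tensor products are colimits of finite ones along the units. In particular, if all $b_n$ are finite, then*
$$\sum_i\dim HO_i(\mathbb F_2[G])\,t^i=\prod_{n\ge1}w_n(t)^{b_n}.$$

2. *Suppose all $b_n$ are finite. Let $a_n$ be the dimension of $H^n(G;\mathbb F_2)$ modulo the subspace of cup squares. As graded algebras,*
$$HO_*(\mathbb F_2[G])\cong\mathbb F_2[H_1(G;\mathbb F_2)]\otimes\Lambda\otimes R.$$
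*Here $\Lambda$ is exterior, with $a_n$ generators of degree $n-1$ for each $n\ge2$. The algebra $R$ is polynomial on generators of positive degree, whose degrees are determined by part 1.*

By extension of scalars, Corollary B(1) and Theorem C compute $HO_*(k[G])$ for every group and every field.

The proof of Theorem A uses the operadic description of $\Delta H$ from [Gr, AMP]. It also uses a universal property whose analogue for symmetric homology appears in [ACGMP]. The use of transfers and exact sequences of Hopf algebras in Theorem C follows Galatius [Ga] and Randal-Williams [RW], who treated $\Omega^\infty\mathbf P$ itself. The main new step is a detection theorem for $W(X)$, valid for every connected $X$ (Theorem 5.1).

## 2. Proof of Theorem A

In this section we work in the $\infty$-categories $\mathcal S$ of spaces and $\mathrm{Sp}$ of spectra. A $C_2$-object is a functor from $BC_2$.

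Let $\mathcal O(n)$ be the space of $n$-tuples of affine embeddings $(-1,1)\to(-1,1)$ with disjoint images, where both orientations are allowed. These spaces form an operad containing the little intervals operad $E_1$, with $\mathcal O(0)=*$ and $\mathcal O(1)\simeq C_2$. The components of $\mathcal O(n)$ are contractible. They are indexed by an ordering of the $n$ inputs and a sign for each input. Discrete $\mathcal O$-algebras are therefore monoids with involution.

The category of active morphisms of $\mathcal O$ has finite sets as objects. Up to equivalence, a morphism is a map of sets with an ordering of each fibre and a sign on each element of the source. By [Gr, Theorem 1.7], this is the category $\Delta H_+$ obtained from $\Delta H$ by adjoining the empty set.

The restriction functor $U\colon\mathrm{CAlg}(\mathcal S)\to\mathrm{Alg}_{\mathcal O}(\mathcal S)$ has a left adjoint $L$, given by operadic left Kan extension [HA, §3.1.3]. Products of spaces preserve colimits in each variable, so
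$$LM\simeq\operatorname*{colim}_{S\in\Delta H_+}M^S,\tag{2}$$
with multiplication induced by disjoint union.

The inclusion $\Delta H\subset\Delta H_+$ is cofinal. Indeed, $S\downarrow\Delta H$ has an initial object if $S\neq\emptyset$. For $S=\emptyset$ it is $\Delta H$, which is contractible by the natural maps $S'\to S'\sqcup\{*\}\leftarrow\{*\}$.

The standard complex computing $HO_*(k[G])$ [Gr, §2] is the chain complex of the Bousfield–Kan homotopy colimit of $S\mapsto G^S$ over $\Delta H$. Hence
$$HO_*(k[G])\cong H_*(LG;k)\tag{3}$$
as algebras.

For a pointed $C_2$-space $X$, let $\Omega^\sigma X$ be its loop space with the following $\mathcal O$-action. A tuple of embeddings inserts the $i$th loop along the $i$th embedding, and applies the involution of $X$ to that loop if the embedding reverses orientation. Equivalently, collapse maps make $C_{2+}\wedge S^1$ an $\mathcal O$-coalgebra under wedge sum, and $\Omega^\sigma X$ is the space of equivariant maps from this coalgebra to $X$. With our action on $BG$, the projection $\Omega^\sigma BG\to G$ is an equivalence of $\mathcal O$-algebras.

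The next lemma is a form of the Salvatore–Wahl recognition principle [SW].

**Lemma 2.1.** *If $X,Y$ are pointed $C_2$-spaces and $X$ is connected, then*
$$\operatorname{Map}^{C_2}_*(X,Y)\simeq\operatorname{Map}_{\mathcal O}(\Omega^\sigma X,\Omega^\sigma Y).$$

*Proof.* The functor $\Omega^\sigma$ preserves limits and filtered colimits, so it has a left adjoint $B^\sigma$. The unit $M\to\Omega^\sigma B^\sigma M$, viewed as an $E_1$-map, is adjoint to a map of pointed spaces $\beta_M\colon BM\to B^\sigma M$.

Suppose $M$ is the free $\mathcal O$-algebra on a space $Z$. Then $M$ is the free $E_1$-algebra on $C_2\times Z$, and both $BM$ and $B^\sigma M$ are $\Sigma(C_2\times Z)_+$. The map $\beta_M$ is the identity on one copy of $\Sigma Z_+$ and reverses the suspension coordinate on the other. So it is an equivalence.

Both sides of $\beta$ preserve geometric realizations, and every algebra is a geometric realization of free ones. Thus $\beta_M$ is always an equivalence.

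For $M=\Omega^\sigma X$, the composite of $\beta_M$ with the counit $B^\sigma\Omega^\sigma X\to X$ is the ordinary counit $B\Omega X\to X$. This is an equivalence because $X$ is connected. Hence $B^\sigma\Omega^\sigma X\simeq X$, and the lemma follows by adjunction. ∎

**Lemma 2.2.** *For a spectrum $E$ there is a natural equivalence of $\mathcal O$-algebras*
$$U\Omega^\infty E\simeq\Omega^\sigma\Omega^\infty(S^\sigma\wedge E).$$

*Proof.* For a $C_2$-spectrum $Y$, the same collapse maps make the function spectrum $F(S^\sigma,Y)$ an $\mathcal O$-algebra in $(\mathrm{Sp},\times)$. Applying $\Omega^\infty$ gives $\Omega^\sigma\Omega^\infty Y$. The group $\mathcal O(1)\simeq C_2$ acts on $F(S^\sigma,Y)$ by conjugation.

Similarly, $U\Omega^\infty E$ comes from the $\mathcal O$-algebra $E$ in $(\mathrm{Sp},\times)$ obtained by restricting its commutative addition. Here $C_2$ acts trivially.

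For a unital $\infty$-operad, algebras in a cocartesian monoidal $\infty$-category are equivalent, by restriction, to functors on the underlying $\infty$-category of the operad [HA, Proposition 2.4.3.9]. Finite products of spectra are coproducts, so
$$\mathrm{Alg}_{\mathcal O}(\mathrm{Sp},\times)\simeq\operatorname{Fun}(BC_2,\mathrm{Sp}).$$
The natural equivariant equivalence $E\to F(S^\sigma,S^\sigma\wedge E)$ therefore lifts to a natural equivalence of $\mathcal O$-algebras. ∎

Now let $X$ be a connected pointed $C_2$-space and $E$ a connective spectrum. The two lemmas give natural equivalences
$$\begin{aligned}
\operatorname{Map}_{\mathrm{CAlg}}(L\Omega^\sigma X,\Omega^\infty E)
&\simeq\operatorname{Map}_{\mathcal O}\big(\Omega^\sigma X,\Omega^\sigma\Omega^\infty(S^\sigma\wedge E)\big)\\
&\simeq\operatorname{Map}^{C_2}_*\big(X,\Omega^\infty(S^\sigma\wedge E)\big)\\
&\simeq\operatorname{Map}_{\mathrm{Sp}}\big((S^{-\sigma}\wedge X)_{hC_2},E\big).
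\end{aligned}$$
By (2), the monoid $\pi_0L\Omega^\sigma X$ is generated by the image of the group $\pi_1X$, so it is a group. The spectrum $(S^{-\sigma}\wedge X)_{hC_2}$ is connective because $X$ is connected. Grouplike $E_\infty$-spaces are equivalent to connective spectra, so the Yoneda lemma gives
$$L\Omega^\sigma X\simeq\Omega^\infty\big((S^{-\sigma}\wedge X)_{hC_2}\big)$$
as $E_\infty$-spaces. Taking $X=BG$ and using (3) proves Theorem A. ∎

## 3. Proof of Corollary B

By the Thom isomorphism, $H_i(\mathbf P;\mathbb Z)=H_{i+1}(C_2;\mathbb Z^{\mathrm{sign}})$. This is $\mathbb Z/2$ for odd $i\ge-1$ and zero otherwise. Since $\mathbf P$ is bounded below, its homotopy groups are finite 2-groups, and the lowest is $\pi_{-1}\mathbf P=\mathbb Z/2$. The Atiyah–Hirzebruch spectral sequence now gives the following lemma.

**Lemma 3.1.** *For a connected pointed space $X$, the homotopy groups of $W(X)$ are 2-power torsion, and $\pi_0W(X)=H_1(X;\mathbb F_2)$. The functor $W$ takes mod 2 homology isomorphisms to equivalences.* ∎

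Part 2 of the corollary follows at once. The components of $W(X)$ are simple spaces, so by Serre class theory they are acyclic with $\mathbb Z[1/2]$ coefficients. This gives part 1.

For part 3, write $B^rG=EG/G$, where $EG$ is the realization of $[n]\mapsto G^{n+1}$ and $C_2$ acts by reversing simplices. This action commutes with that of $G$. In the edgewise subdivision, the fixed $n$-simplices are the palindromes in $G^{2n+2}$. Thus $(EG)^{C_2}\cong EG$ is contractible, and
$$(EG)^{C_2}/G\to B^rG$$
is an equivariant map and an underlying equivalence. Its source is a model of $BG$ with trivial action. Hence $(S^{-\sigma}\wedge B^rG)_{hC_2}\simeq\mathbf P\wedge BG$.

The isotropy separation sequence of the genuine $C_2$-spectrum $S^{-\sigma}\wedge\Sigma^\infty B^rG$ is therefore
$$\mathbf P\wedge BG\to(S^{-\sigma}\wedge\Sigma^\infty B^rG)^{C_2}\to\Sigma^\infty(B^rG)^{C_2}.$$
Applying $\Omega^\infty$ gives the fibre sequence.

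If $x\in EG$ represents a fixed point of $B^rG$, then $\bar x=gx$ for some $g\in G$, and freeness of the $G$-action forces $g^2=1$. For $G$ of odd order this gives $(B^rG)^{C_2}=(EG)^{C_2}/G\simeq BG$. In that case also $\mathbf P\wedge BG\simeq0$, which proves the last claim. ∎

**Remark.** The proof of (1) in [Gr] applies [Gr, Proposition 8.3] to every level $\mathsf C_1^nG$ of a bar construction. That proposition requires the action to be free away from the base point. But $\mathsf C_1G$ already has other fixed points, such as two symmetrically placed intervals labelled $g$ and $g^{-1}$.

## 4. The mod 2 calculation for spheres

From now on homology has coefficients in $\mathbb F_2$, and "series" means Poincaré series. Tor groups are graded by total degree.

Let $P=\mathbb{RP}^\infty$, with generators $e_i\in H_iP$. Dualizing $C_{2+}\to S^0\to S^\sigma$ and taking homotopy orbits gives a cofibre sequence
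$$S^{-1}\to\mathbf P\xrightarrow{\ \pi\ }\Sigma^\infty P_+\xrightarrow{\ \tau\ }S^0,\tag{4}$$
where $\tau$ is the transfer. Let $u\colon\mathbf P\to\Sigma^{-1}H\mathbb F_2$ be the Thom class. Put
$$\mathbf T=\Sigma^\infty P_+\vee\Sigma^{-1}H\mathbb F_2,\qquad K(X)=\Omega^\infty(\Sigma^{-1}H\mathbb F_2\wedge X).$$
The map $\phi=(\pi,u)\colon\mathbf P\to\mathbf T$ induces
$$\phi\colon W(X)\to T(X):=Q(P_+\wedge X)\times K(X).$$

We use three standard facts.

**(F1)** [CLM, Part I, §4.] Write $Q_iy=Q^{i+|y|}y$ for the Dyer–Lashof operations, so that $Q_0y=y^2$. For connected $Z$, the algebra $H_*QZ$ is polynomial on the classes
$$Q_{i_1}\cdots Q_{i_s}z,\qquad s\ge0,\quad 1\le i_1\le\dots\le i_s,$$
where $z$ runs through a basis of $\widetilde H_*Z$. In particular $H_*QS^n$ has series $q_n$ for $n\ge1$. For $Z=Y_+$ with $Y$ connected, the same description holds with $z$ in a basis of $H_*Y$, after inverting the generator of degree zero.

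**(F2)** Let $\iota_m\in H_mQS^m$ be the fundamental class, with $\iota_0=[1]$. The transfer $Q(P_+\wedge S^m)\to QS^m$ satisfies
$$\tau_*(e_i\otimes\iota_m)=Q^i\iota_m.$$
For $m=0$ this holds because $\tau$ is adjoint to the standard map $B\Sigma_2\to QS^0$ [KP]. The other cases follow because homology suspension commutes with $Q^i$.

**(F3)** A cofibre sequence $E'\to E\to E''$ of connective spectra has a natural first quadrant bar spectral sequence
$$\operatorname{Tor}^{H_*\Omega^\infty E'}(H_*\Omega^\infty E,\mathbb F_2)\Longrightarrow H_*\Omega^\infty E''.$$

Fix $m\ge0$ and write
$$\iota=\iota_m,\qquad\mathcal A=H_*Q(P_+\wedge S^m),\qquad\mathcal B=H_*QS^m.$$
Let $\mathcal B'\subset\mathcal B$ be the subalgebra generated by $\iota^2$, by the generators in (F1) with $s\ge1$, and also by $\iota^{-2}$ if $m=0$. Then $\mathcal B$ is a free $\mathcal B'$-module on $1$ and $\iota$.

**Lemma 4.1.** *The image of $\tau_*\colon\mathcal A\to\mathcal B$ is $\mathcal B'$. There is an isomorphism of augmented algebras $\mathcal A\cong\mathcal B'\otimes\mathcal C$, with $\mathcal C$ connected and polynomial, under which $\tau_*$ is the projection to $\mathcal B'$.*

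*Proof.* By (F1) and (F2), the image is generated by all $Q^{j_1}\cdots Q^{j_s}\iota$ with $s\ge1$, together with $\iota^{-2}$ if $m=0$. So it contains $\mathcal B'$.

Conversely, the Adem relations preserve length. Each such class is thus a sum of classes $Q_{i_1}\cdots Q_{i_s}\iota$ with $0\le i_1\le\dots\le i_s$. Each of these is either $\iota^{2^s}$ or a power of a generator of positive length, so it lies in $\mathcal B'$.

If $m\ge1$, then $\mathcal A\to\mathcal B'$ is a surjection of connected polynomial algebras. Lift the generators of $\mathcal B'$ and extend the lifts to a minimal homogeneous generating set of $\mathcal A$. From each additional generator subtract a polynomial in the lifts, so that it maps to zero. The modified additional generators generate $\mathcal C$.

If $m=0$, the generators of positive length lie in even components of $QS^0$. Translating generators to the base components $Q_0(-)$ gives
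$$\mathcal A=\mathbb F_2[e_0^{\pm1}]\otimes H_*Q_0(P_+),\qquad\mathcal B'=\mathbb F_2[\iota^{\pm2}]\otimes H_*Q_0(S^0),$$
with $\tau_*e_0=\iota^2$. Apply the preceding argument to the second factors. ∎

**Proposition 4.2.** *Let $n\ge1$.*

1. *The map $\phi_*\colon H_*W(S^n)\to H_*T(S^n)$ is injective.*
2. *The series of $H_*W(S^n)$ is $w_n$.*
3. *The image of $\pi_*\colon H_*W(S^n)\to H_*Q(P_+\wedge S^n)$ has series at least $c_n$, coefficientwise.*

*Proof.* Put $m=n-1$, and abbreviate $\operatorname{Tor}^{\mathcal A}(\mathbb F_2,\mathbb F_2)$ to $\operatorname{Tor}^{\mathcal A}$, and likewise for the other algebras.

A polynomial generator of degree $d$, or a Laurent generator with $d=0$, contributes a factor $1+t^{d+1}$ to the series of Tor. We have
$$|Q_{i_1}\cdots Q_{i_s}\iota_m|+1=|Q_{i_1-1}\cdots Q_{i_s-1}\iota_n|.$$
The classes on the right run exactly through the $2^r$th powers, $r\ge0$, of the polynomial generators of $H_*QS^n$. Since $\prod_{r\ge0}(1+t^{2^rd})=(1-t^d)^{-1}$, the series of $\operatorname{Tor}^{\mathcal B}$ is $q_n$.

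In the same way, $\operatorname{Tor}^{\mathcal A}$ has series $\prod_{j\ge n}q_j$. This is also the series of $H_*Q(P_+\wedge S^n)$. Replacing $\iota$ by $\iota^2$ shows that $\operatorname{Tor}^{\mathcal B'}$ has series $q_n(1+t^{2n-1})/(1+t^n)$. By Lemma 4.1, $\operatorname{Tor}^{\mathcal C}$ therefore has series $c_n$.

Since $\phi$ is a map over $\Sigma^\infty P_+$, sequence (4) gives a map of cofibre sequences of connective spectra
$$\begin{array}{ccccc}
\Sigma^\infty P_+\wedge S^m&\xrightarrow{\ \tau\ }&S^m&\longrightarrow&\mathbf P\wedge S^n\\
\|&&\downarrow&&\downarrow\phi\\
\Sigma^\infty P_+\wedge S^m&\xrightarrow{\ 0\ }&\Sigma^mH\mathbb F_2&\longrightarrow&\mathbf T\wedge S^n.
\end{array}$$
The middle vertical map is the unit. The algebra $\mathcal A$ acts on $H_*K(\mathbb F_2,m)$ through its augmentation, and the images of $1$ and $\iota$ in $H_*K(\mathbb F_2,m)$ are linearly independent. By Lemma 4.1, the map of $E^2$-terms in (F3) is therefore the tensor product of two inclusions:
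$$\langle1,\iota\rangle\otimes\operatorname{Tor}^{\mathcal C}\longrightarrow H_*K(\mathbb F_2,m)\otimes\operatorname{Tor}^{\mathcal A}.$$

The target has the same series as its abutment $H_*T(S^n)$, so its spectral sequence collapses. By injectivity the source spectral sequence also collapses, and the map on $E^\infty$ is injective. This proves parts 1 and 2.

For part 3, replace $\Sigma^mH\mathbb F_2$ by $0$ in the bottom row. The resulting spectral sequence has $E^2=\operatorname{Tor}^{\mathcal A}$ and again collapses. The map on $E^\infty$ is injective on $1\otimes\operatorname{Tor}^{\mathcal C}$. The claim follows because the rank of a filtered map is at least the rank of its associated graded map. ∎

## 5. Detection and the additive calculation

Let $X$ be a connected pointed space, with $b_n=\dim H_nX$. We may assume that $X$ is a CW complex with one vertex.

For each $n\ge0$, choose $(n+1)$-cells whose mod 2 cellular boundaries form a basis of the $n$-boundaries. Let $X_n$ be the union of these cells and the $n$-skeleton. Then
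$$*=X_0\subset X_1\subset X_2\subset\cdots$$
exhausts $X$. We have $H_iX_n=H_iX$ for $i\le n$, and $H_iX_n=0$ for $i>n$.

The quotient $Y_n=X_n/X_{n-1}$ is $(n-1)$-connected, and its reduced homology is $H_nX$ in degree $n$. By the Hurewicz theorem there is a mod 2 homology isomorphism
$$\textstyle\bigvee_{b_n}S^n\to Y_n.\tag{5}$$
Each of the functors $W$, $K$, $Q(P_+\wedge-)$ and $Q$ takes (5) to a homology isomorphism; for $W$ this is Lemma 3.1. Each also takes wedges to weak products. So their homology on $Y_n$ is the $b_n$-fold tensor power of their homology on $S^n$, compatibly with $\phi$, $\pi$ and $\tau$.

Write $W_0$, $K_0$ and $T_0$ for the base components.

**Theorem 5.1.** *For every connected pointed space $X$, the map*
$$\phi_*\colon H_*W(X)\to H_*Q(P_+\wedge X)\otimes H_*K(X)$$
*is injective. Moreover, if $F$ is any of $W_0$, $T_0$, $Q(P_+\wedge-)$ and $Q$, then the Serre spectral sequence of*
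$$F(X_{n-1})\to F(X_n)\to F(Y_n)\tag{6}$$
*collapses at $E^2=H_*F(Y_n)\otimes H_*F(X_{n-1})$.*

*Proof.* The map $\phi$ is an isomorphism on $\pi_0=H_1X$, so it suffices to prove injectivity on base components. Since $H_1X_{n-1}\to H_1X_n$ is injective, (6) is a fibre sequence of connected infinite loop spaces. Its local coefficient system is trivial. By the Leray–Hirsch theorem, its spectral sequence collapses whenever the inclusion of the fibre is injective in homology.

For $F=Q$ and $F=Q(P_+\wedge-)$, that injectivity follows from (F1). It holds for $K_0$ because $H\mathbb F_2\wedge X_{n-1}\to H\mathbb F_2\wedge X_n$ is split injective. Hence it holds for $T_0$.

Assume inductively that $\phi_*$ is injective for $X_{n-1}$; this is trivial for $X_0$. Then the composite
$$H_*W_0(X_{n-1})\to H_*T_0(X_{n-1})\to H_*T_0(X_n)$$
is injective. It factors through $H_*W_0(X_n)$, so the spectral sequence for $W_0$ collapses too.

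By (5) and Proposition 4.2, $\phi_*$ is injective for $Y_n$. Thus $\phi$ is injective on the $E^2$-terms of (6), which are also the $E^\infty$-terms. So $\phi_*$ is injective for $X_n$. Passing to the colimit proves injectivity for $X$. ∎

**Proof of Theorem C(1).** Theorem 5.1 and the short exact sequence on $\pi_0$ give
$$H_*W(X_n)\cong H_*W(X_{n-1})\otimes H_*W(S^n)^{\otimes b_n}$$
as graded vector spaces. The connectivity of $W(X_n)\to W(X)$ tends to infinity with $n$. Take $X=BG$ and apply Proposition 4.2(2). ∎

## 6. The ring structure

Assume now that all $b_n$ are finite. We work in the abelian category of connected, commutative and cocommutative Hopf algebras of finite type over $\mathbb F_2$. We use the following standard facts [MM, §§3, 4, 7].

- Series are multiplicative in short exact sequences.
- The functor of primitives is left exact, and the functor of indecomposables is right exact. They agree in odd degrees, so $\operatorname{Prim}_d$ is exact for odd $d$.
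- By Borel's theorem, every object is, as an algebra, a tensor product of algebras $\mathbb F_2[x]$ and $\mathbb F_2[x]/(x^{2^r})$.

Let $\Lambda[d]$ be the exterior algebra on one primitive of degree $d$. It is a simple object.

Consider the complex of Hopf algebras
$$H_*W_0(X)\xrightarrow{\ \pi_*\ }H_*Q(P_+\wedge X)\xrightarrow{\ \tau_*\ }H_*QX.\tag{7}$$
Let $N(X)$ be the Hopf kernel of $\pi_*$, and let $D(X)$ be the homology at the middle term.

By the collapse in Theorem 5.1, the complexes (7) for $X_{n-1}$, $X_n$ and $Y_n$ form a short exact sequence. We obtain an exact sequence
$$\mathbb F_2\to N(X_{n-1})\to N(X_n)\to N(Y_n)\xrightarrow{\ \partial\ }D(X_{n-1})\to D(X_n)\to D(Y_n).\tag{8}$$

**Lemma 6.1.** *We have $N(S^1)=\mathbb F_2$, and $N(S^n)=\Lambda[n-1]$ for $n\ge2$. For all $n\ge1$, $D(S^n)=\Lambda[2n-1]$.*

*Proof.* Let $n\ge2$. The bottom class of $W(S^n)$ is a primitive of degree $n-1$ killed by $\pi_*$. So $N(S^n)$ has series at least $1+t^{n-1}$. By Proposition 4.2, the image of $\pi_*$ has series at least $c_n$, and the product of these two series is $(1+t^{n-1})c_n$. Both bounds are therefore equalities.

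For $n=1$, the space $K_0(S^1)$ is contractible. So $\pi_*$ is injective on $H_*W_0(S^1)$, and its image has series $w_1/2=c_1$.

By Lemma 4.1 with $m=n$, the image of $\tau_*$ has series $q_n/(1+t^n)$. The series of $D(S^n)$ is thus
$$\Big(\prod_{j\ge n}q_j\Big)\cdot\frac1{c_n}\cdot\frac{1+t^n}{q_n}=1+t^{2n-1}.\qquad∎$$

For $n\ge2$, it follows that $N(Y_n)$ is the exterior algebra on the space of primitives $H_{n-1}W(Y_n)\cong H_nX$.

Let $V\colon H_{2j}X\to H_jX$ be dual to the cup square, and let $V=0$ in odd degrees. In terms of the right action of Steenrod squares on homology, $Vx=x\,Sq^j$ for $x\in H_{2j}X$.

**Lemma 6.2.** *For $n\ge2$, the kernel of $\partial$ in (8) is the exterior algebra on $\ker(V|_{H_nX})$, placed in degree $n-1$.*

*Proof.* By (8), Lemma 6.1 and induction, $D(X_{n-1})$ has a finite composition series with factors $\Lambda[d]$, $d$ odd. If $n$ is odd, then $N(Y_n)$ is a sum of simple objects $\Lambda[n-1]$ with $n-1$ even. So $\partial$ is trivial, as claimed.

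Now let $n=2j$. We construct a map that detects the image of $\partial$.

*Step 1: an unstable relation.* Let $\varepsilon\colon\widetilde H_*\Omega^\infty E\to H_*E$ be the homology suspension. For a connected pointed space $Z$, define
$$\lambda\colon H_{2j-1}Q(P_+\wedge Z)\to H_jZ$$
to be $\varepsilon$ followed by $e_i\otimes x\mapsto x\,Sq^{j-1-i}$. Squares of negative degree are zero.

The homology of $\mathbf P$ has basis $e_i$ for $i\ge-1$. The total Stiefel–Whitney class of the negative of the tautological line bundle is $1+a+a^2+\cdots$, where $a$ generates $H^1P$. Hence $e_iSq^{i+1}=e_{-1}$ for all $i\ge-1$.

For $z\in H_{2j-1}W_0(Z)$, write
$$\varepsilon z=e_{-1}\otimes b(z)+\varepsilon\pi_*z,\qquad b(z)\in H_{2j}Z.$$
The operation $Sq^j$ vanishes on $H^{j-1}$ of any space. So $z\,Sq^j=0$, and hence $(\varepsilon z)Sq^j=0$. Taking the coefficient of $e_{-1}$ in the Cartan formula gives
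$$\lambda(\pi_*z)=V\,b(z).\tag{9}$$

*Step 2: detection.* Since $\operatorname{Prim}_{2j-1}$ is exact, $\operatorname{Prim}_{2j-1}D(Z)$ is the middle homology of the primitives of degree $2j-1$ in (7). If $H_{2j}Z=0$, then (9) shows that $\lambda$ induces a natural map
$$\bar\lambda\colon\operatorname{Prim}_{2j-1}D(Z)\to H_jZ.$$

This map is injective for $Z=S^i$ with $i<2j$. If $i\ne j$, its source is zero by Lemma 6.1. If $i=j$, its source is one-dimensional, and the primitive $y=e_{j-1}\otimes\iota_j$ satisfies
$$\tau_*y=Q^{j-1}\iota_j=0,\qquad\lambda y=\iota_j.$$
By (5), $\bar\lambda$ is therefore injective for $Y_i$ whenever $i<2j$.

We claim that it is also injective for $X_i$ whenever $i<2j$, and argue by induction on $i$. An element of the kernel maps to zero in $D(Y_i)$. By (8), it comes from some $y'\in\operatorname{Prim}_{2j-1}D(X_{i-1})$. Since $H_jX_{i-1}\to H_jX_i$ is injective, $\bar\lambda y'=0$. By induction $y'=0$, which proves the claim.

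*Step 3: the connecting map.* Let $x\in H_{2j}X$. The corresponding generator of $N(Y_n)$ has odd degree, so it lifts to a primitive $z\in H_{2j-1}W_0(X_n)$. This lift satisfies $b(z)=x$. The class $\pi_*z$ comes from $X_{n-1}$, where it represents $\partial x$. By (9),
$$\bar\lambda(\partial x)=Vx\quad\text{in }H_jX_{n-1}=H_jX.$$
By Step 2, $\partial x=0$ if and only if $Vx=0$.

Thus $\partial$ is trivial on the exterior algebra on $\ker V$. On the exterior algebra on a complement of $\ker V$, it is injective on primitives and hence injective. ∎

**Proof of Theorem C(2).** Take $X=BG$. The kernel of $V$ on $H_nX$ has dimension $a_n$. By (8), Lemma 6.2 and passage to the colimit, $N=N(X)$ has series
$$\prod_{n\ge2}(1+t^{n-1})^{a_n}.\tag{10}$$

For $z\in N$ we have
$$\phi_*z=(\pi_*\otimes u_*)\Delta z=1\otimes u_*z.$$
By Theorem 5.1, $N$ therefore embeds in $H_*K_0(X)$. The H-space $K_0(X)$ is modelled by a simplicial abelian group. Its mod 2 homology classes of positive degree square to zero, because the terms of the shuffle product cancel in pairs. By Borel's theorem $N$ is exterior, and (10) determines the degrees of its generators.

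The image $R$ of $\pi_*$ is a Hopf subalgebra of the polynomial algebra $H_*Q(P_+\wedge X)$. It has no nonzero nilpotents, so it is polynomial by Borel's theorem. Choose an algebra section $R\to H_*W_0(X)$.

The product map $N\otimes R\to H_*W_0(X)$ is surjective on indecomposables, hence surjective. Its source and target have the same series, so it is an isomorphism. Finally, translation of components gives an algebra isomorphism
$$H_*W(X)\cong\mathbb F_2[H_1X]\otimes H_*W_0(X).$$
Theorem A completes the proof. ∎

## 7. Examples

For $G=\mathbb Z$, the series of $HO_*(\mathbb F_2[G])$ is
$$2\prod_{j\ge2}q_j(t)=2+2t^2+2t^3+4t^4+6t^5+\cdots.$$
So the vanishing theorem of [BRW], which extends to all odd characteristics by Corollary B, fails in characteristic 2 even for the infinite cyclic group.

For a cyclic group of even order, every $b_n$ equals 1, and the series is
$$2\prod_{n\ge1}(1+t^n)(1+t^{2n})\prod_{j\ge2}q_j(t)^{j-1}=2+2t+6t^2+12t^3+24t^4+\cdots.$$
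The ring structure distinguishes $C_2$ from $C_4$. For $C_2$ we have $a_2=0$, so $HO_1$ contains a polynomial generator. For $C_4$ we have $a_2=1$, so every element of $HO_1$ squares to zero.
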